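# Graded Symmetry Algebras of Evolution Equations with Arbitrary Functions of Space and Time, and Application to the KdV and Modified KP Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a graded Lie algebra of vector fields we construct evolution systems whose coefficients contain arbitrary functions of both space and time, and which have that algebra as a symmetry algebra. This answers a question of Ma, Bullough and Caudrey, whose time-dependent equations are a special case. For the KdV hierarchy we find all local symmetries of the generic systems and all invertible transformations of finite order between them. A system with $m-1$ arbitrary functions of $x$ and $t$ determines these functions up to a group of dimension $m+3$, so they cannot be removed. The modified KP hierarchy yields a system with an arbitrary function of $x$, $y$ and $t$.

## 1 Introduction

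An infinite algebra of symmetries is a standard mark of integrability. Recall that $\sigma$ is a symmetry of $u_t=K$ if $\partial_t\sigma=[K,\sigma]$, where $[K,\sigma]=K'[\sigma]-\sigma'[K]$. Building on an observation of Fuchssteiner [1], Ma, Bullough and Caudrey [2] showed that if $K_1,\dots,K_m$ lie in the commutative bottom part of a graded Lie algebra, then

$$u_t=\alpha_1(t)K_1+\dots+\alpha_m(t)K_m \tag{1.1}$$

has the symmetries

$$\exp\Big(\sum_j\beta_j(t)\,\mathrm{ad}_{K_j}\Big)\rho,\qquad \beta_j'=\alpha_j, \tag{1.2}$$

for all $\rho$ in the algebra. They asked whether integrable evolution equations can have arbitrary *space-dependent* coefficients, and how their symmetries could then be found.

A change of variables puts arbitrary functions into any equation, so a useful answer must show that the functions cannot be transformed away. Often they can be: the variable-coefficient KP equations of [3] keep their Virasoro point symmetries only when they are equivalent to KP. In the non-autonomous hierarchies of [4], the space dependence is the fixed one of the master symmetries.

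Our construction reads (1.1) as the restriction of a hierarchy to the curve $t_j=\beta_j(t)$ in the space of its times. We count the space variable as one more time and restrict to an arbitrary surface. The ingredients have precedents. Higher times serve as space variables in [5, 6], which corresponds to taking a coordinate plane. Non-dynamical fields occur in generalized Drinfeld–Sokolov hierarchies [7]. Curved surfaces in multi-time are the domains of action integrals in Lagrangian multiform theory [8, 9]. To our knowledge, the symmetries and equivalences of the equations induced on curved surfaces have not been determined before.

Section 2 extends (1.1) and (1.2) to functions of all the independent variables (Theorem 1). Sections 3 and 4 contain the main results. For the KdV hierarchy, the construction gives every local symmetry (Theorem 2), and the system determines the surface up to a finite-dimensional group (Theorem 3). In particular, we obtain integrable systems that are not equivalent to any equation whose coefficients depend on time alone. Section 5 treats the modified KP hierarchy, and Section 6 collects some remarks.

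## 2 Space-dependent equations from graded algebras

Let $s$ be the space variable of the original hierarchy, and put $u_k=\partial_s^ku$. To a vector field $\rho(s,u_0,u_1,\dots)$, polynomial in $s$, attach the derivation $\hat\rho$ of functions of the $u_k$ given by

$$\hat\rho\,u_k=(\partial_s^k\rho)|_{s=0},$$

where $\partial_s$ is the total derivative. This map is injective. It satisfies $[\hat K,\hat\rho]=-\widehat{[K,\rho]}$, because evolutionary derivations preserve the ideal generated by $s$. Nonlocal fields are treated in the same way once they are realized as derivations of an algebra containing the nonlocal variables.

We therefore start from a commutative algebra and a Lie algebra of its derivations that is graded in the sense of [2]:

$$E=\sum_{i\ge0}E_i,\qquad [E_i,E_j]\subseteq E_{i+j-1},\qquad E_{-1}=0. \tag{2.1}$$

Take $X_0,\dots,X_m\in E_0$ and arbitrary smooth functions $\beta_0,\dots,\beta_m$ of new independent variables. For each such variable $a$, and for $\rho\in E$, define

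$$D_a=\partial_a+\sum_j(\partial_a\beta_j)X_j,\qquad \sigma(\rho)=\exp\Big(-\sum_j\beta_j\,\mathrm{ad}_{X_j}\Big)\rho. \tag{2.2}$$

The series terminates by (2.1).

**Theorem 1.** *(a) The $D_a$ commute with each other and with every $\sigma(\rho)$, and $\sigma$ is an injective Lie homomorphism.*

*(b) Let the independent variables be $x,t$, and let $X_j=\hat K_j$, where the $K_j$ are local and independent of $s$, and $K_0=u_1$. Suppose that $M=\sum_j\beta_{j,x}K_j$ has order $n\ge1$ and that $\partial M/\partial u_n$ is invertible. Then, locally, $D_x$ and $D_t$ are the total derivatives of an evolution system*

$$\mathbf v_t=F(x,t,\mathbf v,\mathbf v_x,\dots),\qquad \mathbf v=(u_0,\dots,u_{n-1}). \tag{2.3}$$

*Each $\sigma(\rho)\mathbf v$ is a symmetry of (2.3), and it is local if $\rho$ is local.*

**Proof:** The $X_j$ commute, and hence so do the $D_a$. Also

$$\partial_a\sigma(\rho)=-\sum_j(\partial_a\beta_j)[X_j,\sigma(\rho)],$$

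which says that $[D_a,\sigma(\rho)]=0$. At each point, $\sigma$ is the exponential of a locally nilpotent derivation of $E$, so it is an automorphism.

For (b), we have $D_xu_k=X_0^kM$. This has order $k+n$, and its derivative with respect to $u_{k+n}$ is $\partial M/\partial u_n$. Thus $\mathbf v,D_x\mathbf v,D_x^2\mathbf v,\dots$ can replace $u_0,u_1,\dots$ as coordinates. Writing $D_t\mathbf v$ in these coordinates gives $F$. The symmetries of (2.3) are exactly the derivations that annihilate $x,t$ and commute with $D_x,D_t$. ∎

The choice $\beta_0=x$, $\beta_j=\beta_j(t)$ for $j\ge1$ gives $n=1$ and recovers (1.1) and (1.2). The choice $\beta_m=t$, $\beta_j=\beta_j(x)$ for $j<m$ gives time-independent systems with arbitrary coefficients $\beta_j'(x)$, as asked for in [2]. For a Virasoro algebra with $[K_j,\rho_l]=(j+\gamma)K_{j+l}$, formula (2.2) becomes

$$\sigma(\hat\rho_l)=\hat\rho_l+\sum_j(j+\gamma)\beta_j(x,t)\,\hat K_{j+l}.$$

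A zero-curvature representation $\Psi_{t_j}=V_j\Psi$ of the hierarchy gives the Lax pair $D_a\Psi=\sum_j(\partial_a\beta_j)V_j\Psi$ for (2.3).

## 3 The full symmetry algebra in the KdV case

In Sections 3 and 4 all functions are real-analytic and all statements are local. Let

$$K_j=(\partial_s^2+4u+2u_1\partial_s^{-1})^ju_1,\qquad X_j=\hat K_j,$$

so that $K_1=u_3+6uu_1$. Give $u_k$ the weight $k+2$. A derivation has weight $r$ if it raises weights by $r$. Then $X_j$ has weight $2j+1$. The scaling derivation $S:u_k\mapsto(k+2)u_k$ has weight $0$, and the Galilean derivation $G=\partial/\partial u_0$ has weight $-2$. They satisfy the standard relations

$$[S,X_j]=(2j+1)X_j,\qquad [G,X_j]=(4j+2)X_{j-1},\qquad [S,G]=-2G, \tag{3.1}$$

with $X_{-1}=0$. Let $\mathfrak a$ be the span of the $X_j$, and put $\mathfrak s=\mathfrak a+\mathbb RS+\mathbb RG$. This algebra has the form (2.1), with $E_0=\mathfrak a$ and $E_1=\mathfrak s$.

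We use one classical theorem [10, 11]. Every local symmetry of $u_\tau=K_1$, with any dependence on $s$ and $\tau$, is a linear combination of the $K_j$, $2u+su_1+3\tau K_1$ and $1+6\tau u_1$. In our notation it gives:

**(K)** *If a polynomial family of derivations $Y(s,\tau)$ commutes with $\partial_s+X_0$ and $\partial_\tau+X_1$, then $Y(0,0)\in\mathfrak s$.*

Fix $m\ge2$ and put $n=2m-1$. A generic surface in $\mathbb R^{m+1}$ is locally a graph

$$\Sigma_b:\quad (\beta_0,\dots,\beta_m)=\big(b_0(x,t),\dots,b_{m-2}(x,t),\,x,\,t\big).$$

Theorem 1 gives an $n$-component evolution system $\mathcal E_b$, with total derivatives

$$D_x=\partial_x+X_{m-1}+\sum_{j\le m-2}b_{j,x}X_j,\qquad D_t=\partial_t+X_m+\sum_{j\le m-2}b_{j,t}X_j. \tag{3.2}$$

Write $n_x=n$ and $n_t=n+2$. These numbers are coprime. For $a=x,t$, the polynomial $M^a_k=D_au_k$ has weight at most $k+n_a+2$. It equals $u_{k+n_a}$ plus terms in lower $u_l$.

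Let $\Delta_r$ denote the derivation $u_k\mapsto u_{k+r}$. The first lemma uses the symbolic method, as in [12].

**Lemma 1.** *Let $C_0,C_1,\dots$ be polynomials in the $u_k$ over a field of characteristic zero, all homogeneous of the same degree $d\ge2$. If $C_{k+n}=\Delta_nC_k$ and $C_{k+n+2}=\Delta_{n+2}C_k$ for all $k$, then every $C_k$ vanishes.*

**Proof:** Computing $C_{k+n(n+2)}$ in two ways gives $(\Delta_n^{n+2}-\Delta_{n+2}^n)C_k=0$. Represent $u_{k_1}\cdots u_{k_d}$ by the symmetrization of $\xi_1^{k_1}\cdots\xi_d^{k_d}$. The operator then acts as multiplication by

$$\Big(\sum_i\xi_i^n\Big)^{n+2}-\Big(\sum_i\xi_i^{n+2}\Big)^n.$$

This polynomial is nonzero, since it contains $\xi_1^{n(n+1)}\xi_2^n$. ∎

**Lemma 2.** *For every local symmetry $Y$ of $\mathcal E_b$ there is an $r$ such that each $Y_k=Yu_k$ is a polynomial in the $u_l$ of weight at most $k+2+r$.*

**Proof:** The symmetry condition is

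$$Y_{k+n_a}=D_aY_k-\sum_{l<k+n_a}\frac{\partial M^a_k}{\partial u_l}\,Y_l,\qquad a=x,t. \tag{3.3}$$

For a function $f$, let $f^{[d]}$ be the part of degree $d$ in $h$ of the Taylor expansion of $f(x,t,u+h)$. Give $h_k$ the weight $k+2$, and give the coefficients, which are functions of $x,t,u$, the weight zero. Choose $r\ge0$ such that $\mathrm{wt}\,Y_k^{[1]}\le k+2+r$ for $k<n$. We prove by induction on $d$ that

$$\mathrm{wt}\,Y_k^{[d]}\le k+2+r\quad\text{for all }k. \tag{3.4}$$

The case $d=0$ is trivial.

The expansion of $D_af$ is obtained from that of $f$ by the derivation which acts as $D_a$ on the coefficients and sends $h_k$ to $M^a_k(u+h)-M^a_k(u)$. This derivation never lowers the degree, and it raises weights by at most $n_a$. Its part that preserves the degree and raises weights by exactly $n_a$ is $\Delta_{n_a}$, acting on $h$. Moreover, the expansion of $\partial M_k^a/\partial u_l$ has weight at most $k+n_a-l$. So the degree $d$ part of (3.3) reads

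$$Y_{k+n_a}^{[d]}=\Delta_{n_a}Y_k^{[d]}+T_1+T_2. \tag{3.5}$$

Here $T_2$ involves only parts of $Y$ of degree less than $d$, and has weight at most $k+n_a+2+r$. The term $T_1$ is linear in the $Y_l^{[d]}$ with $l<k+n_a$. If these satisfy $\mathrm{wt}\,Y_l^{[d]}\le l+2+\ell$, then $\mathrm{wt}\,T_1<k+n_a+2+\ell$.

Let $\ell\ge r$ be the least integer such that $\mathrm{wt}\,Y_k^{[d]}\le k+2+\ell$ for $k<n$. Equation (3.5) with $a=x$ extends this bound to all $k$. For $d=1$ we have $\ell=r$ by the choice of $r$. Suppose that $d\ge2$ and $\ell>r$. Then the parts $C_k$ of $Y_k^{[d]}$ of weight $k+2+\ell$ are not all zero, and by (3.5) they satisfy the relations of Lemma 1. This contradiction proves (3.4).

It follows that $Y_k^{[d]}=0$ when $2d>k+2+r$. So $Y_k$ is a polynomial, and (3.4) bounds the weight of each of its monomials. ∎

**Lemma 3.** *Let $Y$ be a derivation of $\mathbb R[u_0,u_1,\dots]$ of weight $r$. If $[X_{m-1},Y]$ and $[X_m,Y]$ belong to $\mathfrak s$, then $Y\in\mathfrak s$.*

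**Proof:** Split each derivation into parts according to the degree of its values on the $u_k$. Then $X_j$ has no constant part, and its linear part is $\Delta_{2j+1}$.

*(i) A homogeneous derivation $Z$ without constant part that commutes with $X_{m-1}$ and $X_m$ lies in $\mathfrak a$.*

The lowest nonzero part of $Z$ commutes with $\Delta_n$ and $\Delta_{n+2}$. By Lemma 1 it is linear, say $u_k\mapsto c_ku_{k+e}$, where $c_k=0$ if $k+e<0$. The sequence $c_k$ has the coprime periods $n$ and $n+2$, so it is constant. Hence either $Z=0$, or its linear part is a nonzero multiple of $\Delta_e$ with $e\ge0$.

Each $[X_j,Z]$ satisfies the same hypotheses and has no linear part, so it vanishes. By (K), $Z\in\mathfrak s$. Neither $S$ nor $G$ commutes with $X_m$, so $Z\in\mathfrak a$.

*(ii) The lemma holds if $Y$ has no constant part.*

Put $A=[X_{m-1},Y]$ and $A'=[X_m,Y]$. Neither has a constant part, so neither is a nonzero multiple of $G$. If one were a nonzero multiple of $S$, the other would have weight $\pm2$ and would vanish. This would contradict the Jacobi identity $[X_m,A]=[X_{m-1},A']$. Thus $A,A'\in\mathfrak a$.

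Each $[X_j,Y]$ therefore satisfies the hypotheses of (i) and lies in $\mathfrak a$. Now (K) applies to $Y-s[X_0,Y]-\tau[X_1,Y]$ and gives $Y\in\mathfrak s$.

*(iii) The general case.*

By homogeneity, a nonzero constant part has the form $c\,\partial/\partial u_k$, and then $r=-k-2$. If $k=0$, apply (ii) to $Y-cG$.

Suppose that $k\ge1$. The map $\mathrm{ad}_{X_0}$ preserves the hypothesis and sends $\partial/\partial u_k$ to $-\partial/\partial u_{k-1}$, so we may assume that $k=1$. Then $[X_m,Y]\in\mathfrak s$ has the positive even weight $2m-2$, so it is zero. The case $k=0$ gives $[X_0,Y]=-cG$. Hence $[X_m,G]=0$, contrary to (3.1). ∎

**Theorem 2.** *For all $b_0,\dots,b_{m-2}$, the algebra of local symmetries of $\mathcal E_b$ is $\sigma(\mathfrak s)\cong\mathfrak s$. It has the basis*

$$X_j\ \ (j\ge0),\qquad S+\sum_{j=0}^m(2j+1)\beta_jX_j,\qquad G+\sum_{j=1}^m(4j+2)\beta_jX_{j-1}. \tag{3.6}$$

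**Proof:** These are symmetries by Theorem 1. Conversely, Lemma 2 writes any symmetry as $Y=\sum_{\ell\le r}Y_{(\ell)}$, where $Y_{(\ell)}(x,t)$ has weight $\ell$. Suppose that all components of weight greater than $\ell$ take values in $\mathfrak s$. The part of $[D_x,Y]=0$ of weight $\ell+n$ is

$$[X_{m-1},Y_{(\ell)}]=-\partial_xY_{(\ell+n)}-\sum_{j\le m-2}b_{j,x}[X_j,Y_{(\ell+n-2j-1)}],$$

and the right side lies in $\mathfrak s$. In the same way, $[D_t,Y]=0$ gives $[X_m,Y_{(\ell)}]\in\mathfrak s$. By Lemma 3, $Y_{(\ell)}$ takes values in $\mathfrak s$.

By descending induction, $Y$ takes values in $\mathfrak s$. The derivatives of $\rho=\exp(\sum_j\beta_j\,\mathrm{ad}_{X_j})Y$ with respect to $x$ and $t$ vanish, because $[D_a,Y]=0$. Hence $Y=\sigma(\rho)$ with $\rho\in\mathfrak s$ constant. ∎

**Example.** Let $m=2$ and $b=b_0(x,t)$. Use the fields $u$, $v=u_1$ and $w=u_2+3u^2$. Their images under $X_1$ are

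$$P=u_x-b_xv,\qquad Q=v_x-b_x(w-3u^2),\qquad R=w_x-b_xP.$$

Since $K_2=R-2uP+2vw$, the system $\mathcal E_b$ is

$$\begin{aligned}
u_t&=R-2uP+2vw+b_tv,\\
v_t&=P_x-(b_x+2u)Q+(2w+b_t)(w-3u^2),\\
w_t&=Q_x-b_x(R-6uP)-2vQ+4uR+(4w-6u^2+b_t)P.
\end{aligned} \tag{3.7}$$

Its first two symmetries are $(v,\,w-3u^2,\,P)$ and $(P,Q,R)$. The last two symmetries in (3.6) have the $u$-components $2u+bv+3xP+5tK_2$ and $1+6xv+10tP$.

## 4 Equivalence of the variable-coefficient KdV systems

An *equivalence* of two systems is an invertible map between connected open subsets of their infinite prolongations with two properties:

- Each new coordinate is locally an analytic function of finitely many old ones, and conversely.
- The planes spanned by the total derivatives correspond.

The new independent variables may depend on the fields and their derivatives. The definition thus covers point, contact and hodograph transformations, and invertible differential substitutions of any order.

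Translations, scalings and Galilean boosts act on the times $t_0,\dots,t_m$ through the group $\Gamma$ of affine maps

$$t_k=\gamma_k+c^{2k+1}\sum_{j=k}^m\binom{j+\frac12}{j-k}(4\epsilon)^{j-k}\,\tilde t_j,\qquad c\ne0. \tag{4.1}$$

This group has dimension $m+3$. To compare two systems we first show that an equivalence preserves the order of derivatives. A tilde marks the objects belonging to the second system.

**Lemma 4.** *If $\mathcal E_b$ and $\mathcal E_{\tilde b}$ are equivalent, then $\tilde m=m$. The functions $\tilde x,\tilde t$ depend only on $x,t$, and each $\tilde u_k$ has order exactly $k$.*

**Proof:** Let $\mathcal F$ be the fraction field of the ring of analytic germs at a point. Let $\Omega$ be the $\mathcal F$-space of one-forms that vanish on $D_x$ and $D_t$. The equivalence identifies $\mathcal F$ and $\Omega$ for the two systems. A basis of $\Omega$ is

$$\omega_k=du_k-M^x_k\,dx-M^t_k\,dt.$$

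For $\omega\neq0$, let $\mathrm{ord}\,\omega$ be the highest index that occurs in $\omega$.

Total derivatives act on $\Omega$ by Lie derivative. This action is $\mathcal F$-linear in the total derivative, and $D_a\omega_k=\omega_{k+n_a}+\text{lower terms}$. So a nonzero $\mathcal F$-combination $D$ of $D_x,D_t$ raises the order by exactly $n$ if it is proportional to $D_x$, and by exactly $n+2$ otherwise. This number is the rank of $\Omega$ as a free module over the skew polynomial ring $\mathcal F[D]$, so it does not depend on the coordinates. It follows that $\tilde n=n$ and

$$\tilde D_x=fD_x,\qquad \tilde D_t=gD_t+hD_x,\qquad fg\ne0.$$

Consequently, $D_x$ and $D_t$ preserve the difference

$$\kappa(\omega)=\widetilde{\mathrm{ord}}\,\omega-\mathrm{ord}\,\omega.$$

The forms $D_x^i\omega_k$ with $k<n$ are a triangular basis of $\Omega$, so $\kappa$ is bounded above. Let it attain its maximum at $\omega$, and suppose that $\kappa(\omega')<\kappa(\omega)$. Since $n$ and $n+2$ are coprime, we can apply powers of $D_x$ and $D_t$ to both forms to make $\mathrm{ord}\,\omega=\mathrm{ord}\,\omega'$. Subtracting a suitable multiple of $\omega'$ from $\omega$ then lowers $\mathrm{ord}$ and leaves $\widetilde{\mathrm{ord}}$ unchanged. This contradicts maximality, so $\kappa$ is constant. Both orders have minimum $0$, so $\kappa=0$.

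Thus $\tilde\omega_k=\lambda_k\omega_k+\text{lower terms}$, with $\lambda_k\neq0$. Applying $\tilde D_x$ and $\tilde D_t$ gives $\lambda_{k+n}=f\lambda_k$ and $\lambda_{k+n+2}=g\lambda_k$. Therefore $f^{n+2}=g^n$.

Since $D_x$ raises orders, a function whose $D_x$-derivative is independent of the $u_k$ is itself independent of them. From $D_x\tilde t=0$ we get $\tilde t=\tilde t(t)$ and $g=1/\tilde t'$. Then $f$ also depends only on $t$, and $D_x\tilde x=1/f$ gives $\tilde x=\tilde x(x,t)$. Finally, $\tilde\omega_k=\sum_l(\partial\tilde u_k/\partial u_l)\,\omega_l$, which proves the last assertion. ∎

**Theorem 3.** *The systems $\mathcal E_b$ and $\mathcal E_{\tilde b}$ are equivalent if and only if $\tilde m=m$ and an element (4.1) of $\Gamma$ maps $\Sigma_{\tilde b}$ locally onto $\Sigma_b$. Every equivalence consists of such a map together with*

$$\tilde u_0=c^2u_0+\epsilon,\qquad \tilde u_k=c^{k+2}u_k\quad(k\ge1). \tag{4.2}$$

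**Proof:** Take an equivalence. By Lemma 4, $\tilde u_0=U(x,t,u)$ with $U_u\ne0$. Also, $D_x$ and $D_t$ are combinations of $\tilde D_x$ and $\tilde D_t$ with coefficients depending only on $x,t$. Hence each $\tilde X_j$ is a local symmetry of $\mathcal E_b$.

The function $\tilde X_ju=K_j(\tilde u)/U_u$ has order $2j+1$. By Theorem 2 it equals

$$\sum_i\big(\alpha_i+(2i+1)\mu\beta_i+(4i+6)\nu\beta_{i+1}\big)K_i+2\mu u+\nu,$$

where $\alpha_i,\mu,\nu$ are constants depending on $j$, and $\beta_i=0$ for $i>m$. For $j=0,1$ the coefficient of $K_m$ must vanish. Since $\beta_m=t$, this gives $\mu=0$. The coefficient of $K_{m-1}$ is then $\alpha_{m-1}+(4m+2)\nu t$.

For $j=0$ this coefficient vanishes, so $\nu=0$ and $\tilde X_0=cX_0$ for a constant $c\ne0$. Thus $\tilde u_k=c^kX_0^kU$.

For $j=1$ we now have $\tilde X_1u=c^3u_3+\text{lower terms}$. The coefficient of $K_{m-1}$ is therefore constant, and again $\nu=0$. So $\tilde X_1=c^3X_1+\alpha X_0$ with $\alpha$ constant. Applying both sides to $U$ gives

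$$c^3X_0^3U+6cUU_uu_1=U_u\big(c^3u_3+6c^3uu_1+\alpha u_1\big).$$

The coefficient of $u_1u_2$ shows that $U_{uu}=0$. The remaining terms give $U=c^2u+\alpha/(6c)$. This proves (4.2).

Under (4.2), the relations (3.1) give

$$\tilde X_j=\sum_{k\le j}\binom{j+\frac12}{j-k}(4\epsilon)^{j-k}c^{2k+1}X_k.$$

The planes of total derivatives agree exactly when $\sum_jd\tilde\beta_j\,\tilde X_j=\sum_kd\beta_k\,X_k$. Integrating this identity gives (4.1). The same calculation proves the converse. ∎

The Lie algebra of $\Gamma$ consists of the vector fields

$$\sum_{k=0}^m\big(\gamma_k+(2k+1)\mu t_k+(4k+6)\nu t_{k+1}\big)\partial_{t_k},\qquad t_{m+1}=0. \tag{4.3}$$

Let $\mathfrak g_b$ be the space of those tangent to $\Sigma_b$.

**Corollary.** *Suppose that $\mathcal E_b$ is equivalent to a system in two independent variables that is invariant under translations of $d$ of them. Then $\dim\mathfrak g_b\ge d$. In particular, whatever the other $b_j$ are:*

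1. *If $b_{m-2}=e^x$, then $\mathcal E_b$ is not equivalent to any system with constant coefficients.*
2. *If $b_{m-2}=e^x+e^t$, then $\mathcal E_b$ is not equivalent to any system whose coefficients depend on only one independent variable.*

**Proof:** The translations induce local self-equivalences of $\mathcal E_b$. By Theorem 3 these have the form (4.1)–(4.2), with parameters depending analytically on the translation. Differentiating at the identity gives a linear map from the generators of the translations to $\mathfrak g_b$. It is injective, because the parameters determine the transformation.

For $b=b_{m-2}$, tangency of (4.3) requires

$$\gamma_{m-2}+(2m-3)\mu b+(4m-2)\nu x=\big(\gamma_{m-1}+(2m-1)\mu x+(4m+2)\nu t\big)b_x+\big(\gamma_m+(2m+1)\mu t\big)b_t.$$

In both cases the terms $xe^x$ and $te^x$ force $\mu=\nu=0$, and then $\gamma_{m-1}=\gamma_{m-2}=0$. In the second case $\gamma_m=0$ as well. The other tangency conditions determine the remaining $\gamma_k$ from $\gamma_m$. Hence $\dim\mathfrak g_b\le1$ in the first case, and $\mathfrak g_b=0$ in the second. ∎

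## 5 Application to the modified KP hierarchy

Theorem 1 needs a true Lie algebra, and here some care is required. The modified KP vector fields of [2] include

$$A=u_x,\qquad B=y^2u_x-2y,\qquad K=\tfrac14u_{xxx}-\tfrac38u^2u_x-\tfrac34u_x\partial_x^{-1}u_y+\tfrac34\partial_x^{-1}u_{yy}.$$

With the convention $\partial_x^{-1}1=x$ used there, one finds

$$[A,K]=[A,B]=0,\qquad [K,B]=3yu_y+\tfrac32(u+xu_x),\qquad [A,[K,B]]=\tfrac32u_x.$$

So the Jacobi identity fails. This is the phenomenon described for KP by Olver, Sanders and Wang [13]. We avoid it by acting on the dressing operator, following Orlov and Schulman [14]; see also [15].

Let $\partial=\partial_s$ and $W=w_0+w_1\partial^{-1}+\cdots$, with $w_0>0$. For $T\in\mathbb R[s][\partial,\partial^{-1}]$, define a derivation commuting with $\partial$ by

$$\delta_TW=-(WTW^{-1})_{\le0}\,W,$$

and then put $s=0$ as in Section 2. The operators of order $\le0$ and those containing only positive powers of $\partial$ form complementary Lie subalgebras. The usual computation therefore gives $[\delta_T,\delta_{T'}]=-\delta_{[T,T']}$, and the structure constants are those of

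$$[s^a\partial^k,s^{a'}\partial^{l}]=\sum_{i\ge1}i!\left[\binom ki\binom{a'}i-\binom li\binom ai\right]s^{a+a'-i}\partial^{k+l-i}.$$

Thus the spaces $E_i=\mathrm{span}\{\delta_{s^a\partial^k}:a\le i,\ k\in\mathbb Z\}$ satisfy (2.1).

In this section $X_j=\delta_{\partial^j}$, $j\ge1$, are the modified KP flows, and $X_1=\partial$. For any functions $\beta_1,\dots,\beta_m$ of $x,y,t$, Theorem 1(a) gives the graded algebra of symmetries

$$\sigma(\delta_{s^a\partial^k})=\delta_T,\qquad T=\Big(s+\sum_jj\beta_j(x,y,t)\,\partial^{j-1}\Big)^a\partial^k. \tag{5.1}$$

We now reduce the case $(\beta_1,\beta_2,\beta_3,\beta_4)=(b(x,y,t),x,y,t)$ to a finite system. On $\theta,U,V,H$ below, a numerical subscript $j$ denotes $X_j$. Put

$$\theta=-\log w_0,\qquad f=-w_1/w_0,\qquad U=X_1f,\qquad V=X_2f,\qquad Z=X_3f.$$

By the standard gauge relation [16], $w_0^{-1}W$ is a KP dressing operator and $X_je^\theta=B_je^\theta$, where

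$$\begin{aligned}
B_2&=\partial^2+2U,\qquad B_3=\partial^3+3U\partial+\tfrac32(V+U_1),\\
B_4&=\partial^4+4U\partial^2+(2V+4U_1)\partial+\tfrac43Z+V_1+\tfrac53U_{11}+2U^2.
\end{aligned}$$

Call a polynomial in the $X_1^kX_2^iX_3^j\theta$ *local*. The equations for $B_2$ and $B_3$ show that $U$ and $V$ are local:

$$U=\tfrac12(\theta_2-\theta_{11}-\theta_1^2),\qquad V=\tfrac23\theta_3-\tfrac16\theta_{111}+\tfrac13\theta_1^3-\theta_1\theta_2-\tfrac12\theta_{12}.$$

The identity $U_2=V_1$ is the potential modified KP equation

$$\theta_{1111}=4\theta_{13}-3\theta_{22}+6\theta_{11}(\theta_1^2-\theta_2). \tag{5.2}$$

Also $\theta_4=\frac43Z+H$, where $H=e^{-\theta}(B_4-\frac43Z)e^\theta$ is local. Put $\phi_k=X_1^k\theta$ for $0\le k\le3$. From $X_1Z=U_3$ and $X_2Z=V_3$ we obtain

$$\begin{aligned}
D_t\phi_0&=\tfrac43Z+H+b_t\phi_1,\\
D_t\phi_k&=X_1^{k-1}\big(\tfrac43U_3+H_1\big)+b_tX_1^{k+1}\theta,\qquad k=1,2,3,\\
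D_xZ&=V_3+b_xU_3.
\end{aligned} \tag{5.3}$$

**Theorem 4.** *For every smooth $b(x,y,t)$, the equations (5.3) form a closed system in $x,y,t$ for $\phi_0,\dots,\phi_3$ and $Z$. The dressing equations impose no further differential relation on these five fields. The derivations (5.1) give symmetries of the system, in general nonlocal.*

**Proof:** Give $X_j$ the weight $j$. By repeated use of (5.2), every local polynomial is a polynomial in the $X_1^kX_2^iX_3^j\theta$ with $k\le3$. Each of these equals $D_x^iD_y^j\phi_k$ up to local terms of lower weight, with coefficients depending on the derivatives of $b$. By induction on the weight, every local polynomial can be expressed through the $D_x^iD_y^j\phi_k$. So the system is closed, and the assertion about symmetries follows from Theorem 1(a).

The system reduces every derivative of the five fields to the derivatives $D_x^iD_y^j\phi_k$ and $D_y^jD_t^lZ$. It remains to show that these are independent functions of the $\partial^kw_i$. Linearize at $W=1$, and represent the variation of $\partial^kw_i$ by $\xi^kq^i$. Then $X_j$ acts as multiplication by $e_j=(q+\xi)^j-q^j$. Up to sign, the highest-weight linear parts of our two families are

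$$\xi^ke_2^ie_3^j\quad(k\le3),\qquad qe_3^{j+1}e_4^l.$$

It suffices to prove that these polynomials are linearly independent.

Put $\xi=\lambda\varepsilon^2$ and $q=1/\varepsilon$, and let $\varepsilon\to0$. The first family stays bounded. The members of the second have distinct singular leading terms, proportional to $\lambda^{j+l+1}\varepsilon^{-l-1}$. So a linear relation can involve only the first family.

The ring $\mathbb R[\xi,e_2,e_3]$ has transcendence degree two. Its relations are generated by the irreducible polynomial $\xi^4-4e_3\xi+3e_2^2$, which is monic of degree four in $\xi$. Hence the first family is independent too. ∎

Like the modified KP equation itself, (5.3) is an evolution equation with a single inverse $x$-derivative, namely $Z$.

## 6 Concluding remarks

The construction of [2] extends from arbitrary functions of time to arbitrary functions of space and time, provided that systems are admitted along with scalar equations. For the KdV hierarchy, the algebra of local symmetries is the same for every surface $\Sigma_b$, while the equivalence class of the system determines the surface up to $\Gamma$. There are therefore integrable evolution systems in $1+1$ dimensions with any prescribed number of essential arbitrary functions of two variables.

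All the $\mathcal E_b$ with the same $m$ are formally related by $\exp\sum_j(b_j-\tilde b_j)X_j$, just as (1.1) is formally related to $u_t=0$. That transformation has infinite order. Theorem 3 shows that, apart from $\Gamma$, no invertible transformation of finite order can replace it. The theorem makes no claim about non-invertible substitutions of Miura type.

For the modified KP hierarchy we have given a finite system only for four times, and we have not proved the analogues of Theorems 2 and 3. Whether the function $b(x,y,t)$ in (5.3) is essential remains open.
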